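\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{kprob}[theorem]{Kunen's Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random subcubes and invariant ccc ideals on $2^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a Borel subset of $2^\omega$ small if it is meager in almost every
random subcube. We show that this definition gives a short proof of the
theorem of Ros{\l}anowski and Shelah that there is a translation--invariant,
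index--invariant ccc $\sigma$--ideal with a Borel basis other than the null
ideal, the meager ideal and their intersection.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper gives a short solution of the following problem, first solved by
Ros{\l}anowski and Shelah \cite{RS97}. We write $\M$ for the meager ideal
and $\N$ for the null ideal.

\begin{kprob}[{\cite[Question 1.2]{Ku84}}]\label{kunen}
Are $\M$, $\N$ and $\M\cap\N$ the only proper ccc $\sigma$--ideals on
$2^\omega$ that have a Borel basis and are both translation--invariant and
index--invariant?
\end{kprob}

They are not. Leave each coordinate free with probability $\theta$, and
otherwise fix its value by tossing a fair coin. This produces a random subcube
of $2^\omega$. Let $\I_\theta$ be generated by the Borel sets that are almost
surely meager in this subcube. Then $\I_0=\N$ and $\I_1=\M$, and every value
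of $\theta$ in between gives a counterexample. The same works in $X^\omega$
for any finite group $X$ with at least two elements (Conclusion~\ref{main}).

The terms in \ref{kunen} have the following meaning.

\begin{definition}
Let $X$ be a finite group and let $\I$ be a $\sigma$--ideal on $X^\omega$.
\begin{enumerate}
\item $\I$ has a \emph{Borel basis} if its Borel members are cofinal in it
under inclusion.
\item $\I$ is \emph{ccc} if every family of Borel sets outside $\I$, with
pairwise intersections in $\I$, is countable.
\item $\I$ is \emph{translation--invariant} if $tA,At\in\I$ whenever $A\in\I$
and $t\in X^\omega$.
\item $\I$ is \emph{index--invariant} if
$\pi_*(A)=\{x:x\circ\pi\in A\}$ belongs to $\I$ whenever $A\in\I$ and
$\pi:\omega\to\omega$ is one--to--one.
\item $\I$ is \emph{orthogonal} to an ideal $\J$ if $X^\omega$ is the union of
a member of $\I$ and a member of $\J$.
\end{enumerate}
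\end{definition}

Before \cite{RS97}, Judah and Ros{\l}anowski \cite{JR} had found examples on
the Baire space, and Kechris and Solecki \cite{KS95} had shown that ccc
$\sigma$--ideals generated by closed sets give essentially nothing beyond
category. There are two constructions in \cite{RS97}. Both obtain the ideal
from a specially built forcing notion, and both rest on Hall's marriage theorem
together with norm or growth estimates. The method is developed further in
\cite{RS04}. We know of no simpler solution in the literature.

The closest ancestor of $\I_\theta$ is the ideal of plane sets that are meager
on almost every vertical line. It was studied by Mendez \cite{Me76}, who showed
that it is orthogonal to $\M\cap\N$, and Gavalec \cite{Ga85} proved that it is
ccc. One can copy it to $2^\omega$ by using measure on the even coordinates and
category on the odd ones, but the copy is not index--invariant. Our one new
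step is to choose the division of the coordinates at random. The resulting
distribution on subcubes is the ``random restriction'' of circuit complexity
\cite{FSS84}.

The solution occupies Sections 1--3. Its tools are the Baire category theorem,
the Baire property of Borel sets and the strong law of large numbers.
Section~4 is not needed for it. There we check that the same ideals have the
additional regularity which \cite[\S4]{RS97} obtains from the second
construction.

\medskip
\noindent\textbf{Notation:} Throughout, $X$ is a finite group, not necessarily
commutative, with $q\geq 2$ elements and neutral element $e$. The group
$X^\omega$ carries the product topology and the uniform product measure, and
$\M,\N$ refer to these. For $s\in X^{<\omega}$ we put
$[s]=\{x\in X^\omega:s\subseteq x\}$, and $B^c$ means $X^\omega\setminus B$.
We say that $B$ is meager (comeager) \emph{in} $Q$ if $B\cap Q$ is meager
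(comeager) in the subspace $Q$.

\section{Random subcubes}

In this section we define the ideals and verify their invariance.

\begin{definition}
Let $*$ be a symbol not in $X$, let $P=(X\cup\{*\})^\omega$, and let
$0\leq\theta\leq1$.
\begin{enumerate}
\item The \emph{subcube} determined by $p\in P$ is the non-empty compact set
\[Q_p=\{x\in X^\omega: x(i)=p(i)\text{ whenever }p(i)\neq *\}.\]
\item $\mu_\theta$ is the product measure on $P$ under which each coordinate
equals $*$ with probability $\theta$, and equals any given element of $X$ with
probability $(1-\theta)/q$.
\item A Borel set $B\subseteq X^\omega$ is \emph{$\theta$--small} if it is
meager in $Q_p$ for $\mu_\theta$--almost all $p$. The family of all subsets of
$\theta$--small Borel sets is denoted by $\I_\theta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{ideal}
$\I_\theta$ is a proper $\sigma$--ideal with a Borel basis. Moreover,
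$\I_0=\N$ and $\I_1=\M$.
\end{proposition}

\begin{proof}
Countable unions of $\theta$--small sets are $\theta$--small, and $X^\omega$
is not $\theta$--small by the Baire category theorem. If $\theta=0$, then $p$
is a uniformly distributed point of $X^\omega$ and $Q_p=\{p\}$, so $B$ is
meager in $Q_p$ exactly when $p\notin B$. If $\theta=1$, then $Q_p=X^\omega$
almost surely.
\end{proof}

\begin{proposition}\label{inv}
$\I_\theta$ is translation--invariant and index--invariant.
\end{proposition}

\begin{proof}
Let $B$ be a $\theta$--small Borel set.

Given $t\in X^\omega$, define $tp$ coordinatewise, leaving the stars in place.
The bijection $p\mapsto tp$ preserves $\mu_\theta$, and $x\mapsto tx$ is a
homeomorphism of $Q_p$ onto $Q_{tp}$. Hence $tB$ is $\theta$--small. The
argument for $Bt$ is the same.

Given a one--to--one $\pi:\omega\to\omega$, the sequence $p\circ\pi$ again has
distribution $\mu_\theta$. So $B$ is meager in $Q_{p\circ\pi}$ for almost all
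$p$. Up to renaming coordinates, the map $x\mapsto x\circ\pi$ from $Q_p$ onto
$Q_{p\circ\pi}$ is the projection of a product onto a subproduct. It is
continuous and open, so preimages of meager sets are meager. Thus the Borel set
$\pi_*(B)$ is meager in $Q_p$ for almost all $p$.
\end{proof}

\section{Checking the ccc}

Fix $0<\theta<1$ and write $\mu=\mu_\theta$. We will turn disjoint Borel sets
outside $\I_\theta$ into disjoint sets of positive measure.

\begin{definition}
\begin{enumerate}
\item For a Borel set $B\subseteq X^\omega$ let
\begin{align*}
E(B)&=\{p\in P: B\text{ is comeager in }Q_p\},\\
D(B)&=\{p\in P: B\text{ is not meager in }Q_p\}.
\end{align*}
\item For $p\in P$ and $u\in(X\cup\{*\})^n$, let $p^u$ be $p$ with its first
$n$ entries replaced by $u$.
\end{enumerate}
\end{definition}

Clearly $E(B\cap C)=E(B)\cap E(C)$, and $E(B)\subseteq D(B)$ by the Baire
category theorem. If $s\in X^{<\omega}$ and $Q_p\cap[s]\neq\emptyset$, then
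$Q_p\cap[s]=Q_{p^s}$, and these sets form a base of $Q_p$. A non-meager Borel
set is comeager in some non-empty basic open set. Therefore
\begin{equation}\tag{$\circledast$}
D(B)=\bigcup_{s\in X^{<\omega}}
\{p: Q_p\cap[s]\neq\emptyset\ \text{ and }\ p^s\in E(B)\}.
\end{equation}
The first part of the next proposition is an instance of the
Montgomery--Novikov theorem \cite[16.1]{Ke95}; we include the usual argument.

\begin{proposition}\label{measure}
Let $B\subseteq X^\omega$ be Borel.
\begin{enumerate}
\item $D(B)$ and $E(B)$ are Borel.
\item $B\in\I_\theta$ if and only if $\mu(E(B))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Consider the Borel sets $B$ for which $D(B)$ is Borel. They include each
$[s]$, because $D([s])=\{p:Q_p\cap[s]\neq\emptyset\}$ is clopen. They are
closed under countable unions, because $D(\bigcup_nB_n)=\bigcup_nD(B_n)$. They
are closed under complements: if $D(B)$ is Borel, then so is
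$E(B^c)=P\setminus D(B)$, and hence so is $D(B^c)$, by $(\circledast)$. Thus
$D(B)$ is always Borel, and so is $E(B)=P\setminus D(B^c)$.

2) By definition, $B\in\I_\theta$ means that $D(B)$ is null, and then $E(B)$
is null too. Conversely, let $E(B)$ be null. For $s\in X^n$, the distribution
of $p^s$ is $\mu$ conditioned on the event $p\rest n=s$, which has positive
probability. So $\{p:p^s\in E(B)\}$ is null, and by $(\circledast)$ so is
$D(B)$.
\end{proof}

\begin{theorem}\label{ccc}
The ideal $\I_\theta$ is ccc.
\end{theorem}

\begin{proof}
Let $B_\alpha$ be Borel sets outside $\I_\theta$ with pairwise intersections
in $\I_\theta$. By \ref{measure}, the sets $E(B_\alpha)$ have positive measure
and pairwise null intersections. A probability space admits only countably many
such sets.
\end{proof}

\section{The ideals are new}

It remains to tell the ideals apart, which we do by counting occurrences of
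$e$. For $x\in X^\omega$, $n\geq1$ and $0\leq\theta\leq1$ put
\[f_n(x)=\frac{|\{i<n:x(i)=e\}|}{n},\qquad
a_\theta=\theta+\frac{1-\theta}{q},\]
\[Z_\theta=\{x\in X^\omega:\limsup_n f_n(x)=a_\theta\}.\]
The sets $Z_\theta$ are Borel. They are pairwise disjoint, since $a_\theta$ is
strictly increasing in $\theta$.

\begin{proposition}\label{carrier}
$Z_\theta^c\in\I_\theta$ for every $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
Let $x_p\in Q_p$ be obtained from $p$ by replacing every star by $e$. The
coordinates of $x_p$ are independent, and each equals $e$ with probability
$a_\theta$. By the strong law of large numbers, $f_n(x_p)\to a_\theta$ for
almost all $p$. Fix such a $p$. Since $f_n(x)\leq f_n(x_p)$ for all $x\in Q_p$,
we have
\[Z_\theta\cap Q_p=\bigcap_{k\geq1}\ \bigcup_{n\geq k}
\{x\in Q_p:f_n(x)>a_\theta-1/k\}.\]
This $G_\delta$ set contains all points of $Q_p$ that differ from $x_p$ in
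finitely many places. So it is dense, and hence comeager, in $Q_p$.
\end{proof}

\begin{conclusion}\label{main}
Let $X$ be a finite group with at least two elements, and let $0<\theta<1$.
Then $\I_\theta$ is a proper, translation--invariant, index--invariant ccc
$\sigma$--ideal on $X^\omega$ with a Borel basis. It is orthogonal to
$\M\cap\N$, and so differs from each of $\M$, $\N$ and $\M\cap\N$. Distinct
values of $\theta$ give orthogonal ideals.
\end{conclusion}

\begin{proof}
The first assertion is \ref{ideal}, \ref{inv} and \ref{ccc}. By \ref{carrier}
we have $Z_\theta^c\in\I_\theta$, while
$Z_\theta\subseteq Z_\eta^c\in\I_\eta$ for every $\eta\in[0,1]$ other than
$\theta$. This gives the orthogonality of $\I_\theta$ and $\I_\eta$. Taking
$\eta=0$ and $\eta=1$ we get $Z_\theta\in\M\cap\N$. Finally,
$Z_\theta\notin\I_\theta$ because $\I_\theta$ is proper.
\end{proof}

\section{Further regularity of the example}

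The second ideal of \cite{RS97} has some extra features. It comes from a
$\sigma$-$*$--linked Souslin forcing notion, it is the meager ideal of a
category base, it has a $\Sigma^0_3$ basis, and membership in it is
$\Sigma^1_2$ in Borel codes. Here we prove the corresponding facts for
$\I=\I_\theta$, where $0<\theta<1$ is fixed and $\mu=\mu_\theta$. The passage
from a lower density operator to a topology follows the classical pattern of
\cite[Chapter 22]{Ox80}. For hulls of sets with respect to the Mendez ideals,
compare Balcerzak \cite{Ba89}.

\begin{definition}
For a Borel set $B\subseteq X^\omega$ and $u\in(X\cup\{*\})^{<\omega}$ let
\[d_u(B)=\mu(\{p:p^u\in E(B)\}),\qquad
\Phi(B)=\{x\in X^\omega:\lim_n d_{x\rest n}(B)=1\}.\]
\end{definition}

The set $\Phi(B)$ is $\Pi^0_3$. The number $d_u(B)$ is the conditional
probability of $E(B)$ given that $p$ starts with $u$. So the Lebesgue density
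theorem (L\'evy's zero--one law) gives
\begin{equation}\tag{$\oplus$}
\lim_n d_{p\rest n}(B)=1\quad\text{ for almost all }p\in E(B).
\end{equation}

\begin{proposition}\label{density}
Let $B,C\subseteq X^\omega$ be Borel.
\begin{enumerate}
\item $\Phi(\emptyset)=\emptyset$, $\Phi(X^\omega)=X^\omega$ and
$\Phi(B\cap C)=\Phi(B)\cap\Phi(C)$. If $B\in\I$, then $\Phi(B)=\emptyset$.
\item $Q_p\subseteq\Phi(B)$ for almost all $p\in E(B)$.
\item $B\sd\Phi(B)\in\I$.
\item If $B\notin\I$, then there is a closed set $F\notin\I$ with
$F\setminus B\in\I$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) This follows from $E(B\cap C)=E(B)\cap E(C)$ and \ref{measure}(2).

2) Let $x\in Q_p$. For every $r\in P$, the subcube $Q_{r^{x\rest n}}$ is a
non-empty relatively open subset of $Q_{r^{p\rest n}}$. Hence
$d_{x\rest n}(B)\geq d_{p\rest n}(B)$, and we apply $(\oplus)$.

3) If $p\in E(B\setminus\Phi(B))$, then $p\in E(B)$ and
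$Q_p\not\subseteq\Phi(B)$. By (2) such $p$ form a null set, so
$B\setminus\Phi(B)\in\I$. The same holds for $B^c$, and by (1) we have
$\Phi(B)\setminus B\subseteq B^c\setminus\Phi(B^c)$.

4) By (2) and inner regularity there is a compact $K\subseteq P$ of positive
measure with $Q_p\subseteq\Phi(B)$ for all $p\in K$. The set
$F=\bigcup_{p\in K}Q_p$ is closed, being a projection of the compact set
$\{(p,x):p\in K,\ x\in Q_p\}$. Since $K\subseteq E(F)$, we have $F\notin\I$.
By (3), $F\setminus B\in\I$.
\end{proof}

Let $\Q$ consist of the closed sets outside $\I$, where $F'$ is stronger than
$F$ if $F'\setminus F\in\I$. We regard $\Q$ as a subset of the Polish space of
compact subsets of $X^\omega$. By \ref{density}(4), it is dense in the algebra
of Borel sets modulo $\I$. A forcing notion is \emph{$\sigma$-$*$--linked} if,
for each $n$, it is a countable union of sets in which any $n+1$ conditions
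have a common strengthening.

\begin{theorem}\label{definable}
\begin{enumerate}
\item $\Q$ is $\sigma$-$*$--linked.
\item $\Q$, its order and its incompatibility relation are Borel.
\item The set of Borel codes of members of $\I$ is $\Pi^1_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Fix $n$. By $(\oplus)$, each $F\in\Q$ satisfies $d_u(F)>n/(n+1)$ for some
$u$. If $F_0,\ldots,F_n$ do so for the same $u$, then
$d_u(F_0\cap\dots\cap F_n)>0$, so their intersection is in $\Q$.

2) For closed $F$ we have $E(F)=\{p:Q_p\subseteq F\}$. The relation
$Q_p\subseteq F\cap F'$ is closed in $(F,F',p)$, so
$m(F,F')=\mu(E(F\cap F'))$ is a Borel function. Now $F\in\Q$ if and only if
$m(F,F)>0$, and $F,F'$ are incompatible if and only if $m(F,F')=0$. Also
\[E(F'\setminus F)\subseteq E(F')\setminus E(F)\subseteq D(F'\setminus F),\]
so $F'\setminus F\in\I$ if and only if $m(F,F')=m(F',F')$.

3) The set $W$ of Borel codes is $\Pi^1_1$, and there is an analytic set $S$
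whose section $S_r$ is the set coded by $r$ whenever $r\in W$
\cite[35.5]{Ke95}. We use two classical facts: for an analytic subset $A$ of a
product of Polish spaces, the set of $y$ with $A_y$ non-meager is analytic
(Novikov \cite[29.22]{Ke95}), and so is the set of $y$ with $A_y$ of positive
measure, for a fixed Borel probability measure (Kond\^o--Tugu\'e
\cite[29.26]{Ke95}).

For $c\in X^\omega$, let $g(p,c)\in Q_p$ take the value $c(i)$ wherever
$p(i)=*$. The map $g$ is continuous, and $c\mapsto g(p,c)$ is an open map onto
$Q_p$. So a Borel set is meager in $Q_p$ exactly when its preimage under this
map is meager. By the two facts, the set
\[T=\bigl\{r:\mu\bigl(\{p:\{c:g(p,c)\in S_r\}\text{ is non-meager}\}\bigr)>0
\bigr\}\]
is analytic. The set we want is $W\setminus T$.
\end{proof}

\begin{conclusion}\label{nice}
\begin{enumerate}
\item Every member of $\I$ is contained in a $\Sigma^0_3$ member of $\I$.
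\item The sets $\Phi(B)\setminus N$, with $B$ Borel and $N\in\I$, form a base
of a topology $\tau$ on $X^\omega$. The $\tau$--meager sets are exactly the
members of $\I$, and no non-empty $\tau$--open set is among them.
\item Every analytic set has the $\tau$--Baire property. Every set $A$ with the
$\tau$--Baire property contains a $\Pi^0_3$ set $G$ with $A\setminus G\in\I$.
\end{enumerate}
(Borel classes and analyticity refer to the usual topology.)
\end{conclusion}

\begin{proof}
1) First, every Borel set $B$ is equal modulo $\I$ to an $F_\sigma$ set.
Indeed, take a maximal antichain among those $F\in\Q$ with
$F\setminus B\in\I$. It is countable by \ref{ccc}. If $H$ is its union, then
$H\setminus B\in\I$, and $B\setminus H\in\I$ by \ref{density}(4) and
maximality.

Let $\J\subseteq\I$ be the $\sigma$--ideal generated by the $G_\delta$ members
of $\I$. It contains the closed, and hence the $F_\sigma$, members of $\I$. The
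sets equal modulo $\J$ to an $F_\sigma$ set include the closed sets and are
closed under countable unions. They are also closed under complements. For if
$H$ is $F_\sigma$, choose an $F_\sigma$ set $H'$ with $H^c\sd H'\in\I$. Then
\[H^c\sd H'=(H\cap H')\cup(H\cup H')^c\]
is the union of an $F_\sigma$ and a $G_\delta$ member of $\I$, so it lies in
$\J$. Thus every Borel set $B$ is equal modulo $\J$ to an $F_\sigma$ set $H$.
If $B\in\I$, then $H\in\I$, so $H\in\J$ and $B\in\J$. Hence $\I=\J$.

2) By \ref{density}(1), the given sets include $X^\omega$ and are closed under
finite intersections. By \ref{density}(1,3), no non-empty one belongs to $\I$.
So members of $\I$ are $\tau$--closed and $\tau$--nowhere dense.

Call $A$ \emph{measurable} if $A\sd B\in\I$ for some Borel $B$. In that case
$\Phi(B)\cap A$ is a basic open set, by \ref{density}(3), and so
\begin{enumerate}
\item[$(\boxdot)$] every measurable $A$ contains a basic open set $V$ with
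$A\setminus V\in\I$.
\end{enumerate}
Let $U$ be $\tau$--open, and let $U'$ be the union of a maximal disjoint family
of non-empty basic open subsets of $U$. The family is countable by \ref{ccc},
so $U'$ is measurable. Apply $(\boxdot)$ to $X^\omega\setminus U'$. The
resulting $V$ misses $U$ by maximality, so $U\setminus U'\in\I$. Thus all
$\tau$--open and all $\tau$--closed sets are measurable. Now $(\boxdot)$ shows
that $\tau$--closed sets with empty interior belong to $\I$. So $\I$ is the
family of $\tau$--nowhere dense sets and, being a $\sigma$--ideal, also the
family of $\tau$--meager sets.

3) By the proof of (2), the sets with the $\tau$--Baire property are exactly
the measurable sets. In any topological space the Baire property is preserved
by the Souslin operation \cite[29.14]{Ke95}, so analytic sets have it. For
measurable $A$, take $V=\Phi(B)\setminus N$ as in $(\boxdot)$. By (1), $N$ is
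contained in a $\Sigma^0_3$ set $N'\in\I$. Put $G=\Phi(B)\setminus N'$.
\end{proof}

\begin{remark}
The non-empty open sets of any topology form a category base in the sense of
Morgan \cite{Mo90}, with the same meager sets and the same Baire property. So
\ref{nice} provides a category base for $\I$, although not one consisting of
closed sets, as the base in \cite{RS97} does.

Our ideals are not those of \cite{RS97}. Each of the two ideals constructed
there omits some closed null set, whereas $\I$ contains all of them. Indeed, if
$p$ is chosen according to $\mu$ and then $x$ is chosen uniformly in $Q_p$,
then $x$ is uniform in $X^\omega$. Hence a closed set $F$ has measure at least
$\mu(E(F))$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba89} M. Balcerzak, \emph{On some ideals and related algebras of sets
in the plane}, Acta Univ. Carolin. Math. Phys. 30 (1989), no.~2, 3--7.

\bibitem{FSS84} M. Furst, J. B. Saxe and M. Sipser, \emph{Parity, circuits, and
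the polynomial-time hierarchy}, Math. Systems Theory 17 (1984), 13--27.

\bibitem{Ga85} M. Gavalec, \emph{Iterated products of ideals of Borel sets},
Colloq. Math. 50 (1985), 39--52.

\bibitem{JR} H. Judah and A. Ros{\l}anowski, \emph{Ideals determined by some
Souslin forcing notions}, arXiv:math/9905144.

\bibitem{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{KS95} A. S. Kechris and S. Solecki, \emph{Approximation of analytic by
Borel sets and definable countable chain conditions}, Israel J. Math. 89
(1995), 343--356.

\bibitem{Ku84} K. Kunen, \emph{Random and Cohen reals}, in: Handbook of
Set-Theoretic Topology, North-Holland, 1984, 887--911.

\bibitem{Me76} C. G. Mendez, \emph{On sigma-ideals of sets}, Proc. Amer. Math.
Soc. 60 (1976), 124--128.

\bibitem{Mo90} J. C. Morgan II, \emph{Point Set Theory}, Marcel Dekker, 1990.

\bibitem{Ox80} J. C. Oxtoby, \emph{Measure and Category}, 2nd ed., Springer,
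1980.

\bibitem{RS97} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities
II: more ccc ideals on $2^\omega$}, J. Appl. Anal. 3 (1997), 103--127;
arXiv:math/9703222.

\bibitem{RS04} A. Ros{\l}anowski and S. Shelah, \emph{Sweet \& sour and other
flavours of ccc forcing notions}, Arch. Math. Logic 43 (2004), 583--663;
arXiv:math/9909115.

\end{thebibliography}

\end{document}
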